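\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\ddt}{\frac{\dif}{\dif t}}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\diag}{diag}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cA}{\mathcal A}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Navier-Stokes flows with hyperbolic heat conduction]{A short proof of uniform global existence for spherically symmetric Navier-Stokes flows with hyperbolic heat conduction}
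\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hu and Racke showed that the compressible Navier-Stokes equations with the Cattaneo-Christov law have global small spherically symmetric solutions outside a ball and in a shell, with bounds that are uniform in the relaxation time and the viscosities. We give a short proof. With pressure and logarithmic temperature as unknowns, the energy estimates for derivatives reduce to two identities. The dissipation of the remaining variables then comes from a Cauchy-Riemann system in space-time. One term of the original estimate lacks a factor $\tau^2$, and we show that this factor is necessary.\\
{\bf Keywords}: hyperbolic heat conduction; spherical symmetry; initial boundary value problem; uniform estimates; singular limits\\
{\bf AMS classification code}: 35M13; 35Q35
\end{abstract}
\maketitle

\section{Introduction}

A viscous, heat-conducting gas in three dimensions obeys the balance laws
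\begin{equation}\label{3d}
\begin{cases}
\partial_t\rho+\nabla\cdot(\rho u)=0,\\
\partial_t(\rho u)+\nabla\cdot(\rho u\otimes u)+\nabla p=\nabla\cdot S,\\
\partial_t\big(\rho(e+\frac12|u|^2)\big)+\nabla\cdot\big(\rho u(e+\frac12|u|^2)+pu+q-Su\big)=0.
\end{cases}
\end{equation}
The unknowns are the density $\rho$, the velocity $u$, the temperature $\theta$ and the heat flux $q$. The stress $S$ is Newtonian, with shear viscosity $\mu(\theta)$ and bulk viscosity $\lambda(\theta)$. The heat flux follows the law of Cattaneo \cite{Ca} in the form given by Christov \cite{Ch},
\begin{equation}\label{CC}
\tau(\theta)\rho\big(\partial_tq+u\cdot\nabla q-q\cdot\nabla u+(\nabla\cdot u)q\big)+q+\kappa(\theta)\nabla\theta=0.
\end{equation}
As in \cite{CHO,HR}, the internal energy depends on $q$. With constants $R,C_v>0$,
\[
p=R\rho\theta,\qquad e=C_v\theta+a(\theta)|q|^2,\qquad a=\frac Z\theta-\frac{Z'}2,\qquad Z(\theta)=\frac{\tau(\theta)}{\kappa(\theta)}.
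\]

For Fourier's law, global small solutions in domains with boundary go back to Matsumura and Nishida \cite{MN}. Lu and Zhou \cite{LZ} showed that radial flows in $\mathbb R^3$ need heat conduction but no viscosity, and Zhao and Zhu \cite{ZZ} treated inviscid radiative flows in a shell. For positive relaxation time, the Cauchy problem is studied in \cite{HR16,LTZ,CKX}. The boundary value problem below was solved by Hu and Racke \cite{HR}. Theirs is the only proof we know, and our purpose is to simplify it.

Let $\rho,\theta$ depend on $t$ and $r=|x|$ only, let $u,q$ be radial fields, identified with their radial components, and let $r\in\Omega$, where $\Omega=(1,\infty)$ or $\Omega=(1,2)$. Put
\[
\di f=f_r+\tfrac2rf,\qquad \dot f=f_t+uf_r,\qquad \nu(\theta)=\tfrac43\mu(\theta)+\lambda(\theta),\qquad b=2a/Z.
\]
The system of \cite{HR} is
\begin{equation}\label{sys}
\begin{cases}
\dot\rho+\rho\di u=0,\\
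\rho\dot u+p_r=(\nu(\theta)\di u)_r,\\
\rho e_\theta\dot\theta-bq\theta_r+p\di u+\di q=\big(\frac2{\tau(\theta)}+\frac4ru\big)aq^2+\Phi,\\
\tau(\theta)\rho\,(q_t+u\di q)+q+\kappa(\theta)\theta_r=0,
\end{cases}
\end{equation}
where $\Phi=\mu(\theta)\big(2u_r^2+4u^2/r^2-\frac23(\di u)^2\big)+\lambda(\theta)(\di u)^2$. For $U=(\rho-1,u,\theta-1,q)$ we prescribe
\begin{equation}\label{ibc}
U|_{t=0}=U_0=(\rho_0-1,u_0,\theta_0-1,q_0),\qquad u|_{\partial\Omega}=q|_{\partial\Omega}=0.
\end{equation}
A literal reduction of \eqref{3d}-\eqref{CC} adds $-4\mu(\theta)_ru/r$ to the right side of $\eqref{sys}_2$ and has $4\rho u/r$ for $4u/r$ in $\eqref{sys}_3$. Our proof is written so that it covers both versions.

The coefficients are $\tau(\theta)=\tau\hat\tau(\theta)$, $\mu(\theta)=\mu\hat\mu(\theta)$ and $\lambda(\theta)=\lambda\hat\lambda(\theta)$, with positive parameters $\tau,\mu,\lambda$. The functions $\hat\tau,\hat\mu,\hat\lambda,\kappa$ are fixed, smooth and positive, and we normalize $\hat\tau(1)=\hat\mu(1)=\hat\lambda(1)=1$. We write $\nu=\frac43\mu+\lambda$ and $\nu(\theta)=\nu\hat\nu(\theta)$. Our norms carry the radial weight:
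\[
\ip fg=\int_\Omega f\cdot g\,r^2\dif r,\qquad \|f\|^2=\ip ff,\qquad \|f\|_k^2=\sum_{i\le k}\|\partial_r^if\|^2 .
\]
Thus $\|f\|_k$ is equivalent to $\|rf\|_{H^k}$. Time derivatives at $t=0$ are computed from \eqref{sys}. We fix an arbitrary $\Lambda\ge1$ and let $0<\tau,\mu,\lambda\le\Lambda$. The data may depend on these parameters.

\begin{assumption}\label{ass}
\mbox{}\\
(1) At $t=0$, the functions $u,q,u_t,q_t$ vanish on $\partial\Omega$.\\
(2) $\|q_0+\kappa(\theta_0)\theta_{0,r}\|_1\le\Lambda\sqrt\tau$.
\end{assumption}

With $D=(\partial_t,\partial_r)$, the energy and the dissipation are
\begin{align*}
E(t)=\sup_{[0,t]}\Big(&\|U\|_2^2+\|(\rho_t,u_t,\theta_t,\sqrt\tau q_t)\|_1^2\\
&+\tau^2\|(\rho_{tt},u_{tt},\theta_{tt},\sqrt\tau q_{tt})\|^2+\nu^2\|(u_{rrr},\tau u_{trr})\|^2\Big),\\
\cD(t)=\|(q,u/r)&\|^2+\|DU\|_1^2+\|(\rho_{tt},u_{tt},\theta_{tt},\tau q_{tt})\|^2+\nu\|(u_{trr},\tau u_{ttr})\|^2 .
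\end{align*}

\begin{theorem}\label{main}
There are $\epsilon_0,C>0$, independent of $\tau,\mu,\lambda$, with the following property. If Assumption \ref{ass} holds and $\|U_0\|_3^2+\|u_0\|_4^2\le\epsilon_0$, then \eqref{sys}-\eqref{ibc} has a unique solution with
\[
U\in\bigcap_{k=0}^2C^k([0,\infty);H^{2-k}),\qquad u\in\bigcap_{k=0}^1C^k([0,\infty);H^{3-k}),
\]
and this solution satisfies
\begin{equation}\label{est}
E(t)+\int_0^\infty\cD\,\dif t'\le CE(0)\qquad\text{for all }t\ge0 .
\end{equation}
\end{theorem}

This is the main theorem of \cite{HR}, with one correction. There the term $\nu\|u_{ttr}\|^2$ enters $\cD$ without the factor $\tau^2$. In that form \eqref{est} is false, and $\tau^2$ is the largest possible weight (Remark \ref{sharp}). The argument of \cite{HR} also produces this factor, since it takes the term from an inequality that has been multiplied by $\tau^2$. As for the range of the parameters, \cite{HR} assumes $\tau\le1$ and tacitly uses a bound on $\nu$, which is necessary (Remark \ref{large}). We do not ask the constant in Assumption \ref{ass}(2) to be small, so $E(0)$ need not be small either.

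The two limit theorems of \cite{HR} follow. In both, $T>0$ and $0<\delta<2$ are arbitrary, and the limit satisfies \eqref{ibc} with the limit of the data.

\begin{theorem}\label{visc}
Fix $\tau$ and let $(\mu,\lambda)\to0$. A subsequence of the solutions converges in $C([0,T];H^{2-\delta}_{loc})$ to a strong solution $U\in L^\infty(0,\infty;H^2)\cap C([0,\infty);H^{2-\delta})$ of \eqref{sys} with $\mu=\lambda=0$.
\end{theorem}

\begin{theorem}\label{relax}
Fix $\mu,\lambda$ and let $\tau\to0$. A subsequence converges as in Theorem \ref{visc}, to a limit in the same class, and for $u$ both statements hold with one more derivative. The limit satisfies $q=-\kappa(\theta)\theta_r$ for $t\ge0$. It is a strong solution of the Navier-Stokes-Fourier system formed by $\eqref{sys}_{1,2}$ and $\rho C_v\dot\theta+p\di u-\di(\kappa(\theta)\theta_r)=\Phi$.
\end{theorem}

The a priori estimate in \cite{HR} takes nine lemmas, which treat the four equations one at a time for each derivative. Two observations remove most of this work.

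First, for the scalars $s=(p-R,\ln\theta)$ and the fluxes $v=(u,q)$, the system is a perturbation of the acoustic system $As_t+\di v=0$, $Mv_t+s_r=0$. The coupling has constant coefficients and $v=0$ on $\partial\Omega$. Two identities without boundary terms then give the energy estimates for all derivatives, and one lemma bounds their nonlinear terms.

Second, these estimates already control $\theta_r$. We may therefore subtract any multiple of $\ln\theta$ from the pressure in the momentum equation. A suitable multiple turns the acoustic equations into Cauchy-Riemann equations. Summing their squares gives the dissipation of $Dp$, $D\theta$ and $Du$ at once, in place of the chains of absorptions in \cite[Lemmas 3.6 and 3.10]{HR}.

Several ingredients are borrowed. Unknowns that make the coupling constant are familiar from low Mach number theory; see Alazard \cite{Al}. The cross term in the sum of squares is a compensating functional in the sense of Kawashima \cite{Ka}, and a similar combination of density and temperature occurs in \cite{LZ}. The use of tangential derivatives and of a damped transport equation for the density comes from \cite{MN}, and is also present in \cite{HR}. The entropy estimate is classical.

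Section 2 contains a local theory that can be restarted at any time. Section 3 proves the a priori estimate, and Section 4 deduces the theorems.

We write $\cH^k$ for the space with norm $\|\cdot\|_k$, $\cH^{-1}$ for the dual of $\cH^1_0$, and $L^p\cH^k$ for $L^p(0,T;\cH^k)$. We use freely that $\|f\|_{L^\infty}\le C\|f\|_1$, that $\ip{f_r}g=-\ip f{\di g}$ if $fg=0$ on $\partial\Omega$, and that
\begin{equation}\label{div}
\|\di f\|^2=\|f_r\|^2+2\|f/r\|^2\qquad(f\in\cH^1_0).
\end{equation}
By the continuity equation, $\ddt\ip\rho f=\ip\rho{\dot f}$.

\section{Local well-posedness}

In this section the parameters are fixed and constants may depend on them. We split the system into transport, parabolic and hyperbolic parts, as in \cite{HR,Zh}, and contract in a low norm on a ball of a high norm, as in \cite{Ma}. Put $V=(\theta-1,q)$, $X=(u,V)$ and
\[
P_0=\diag(\rho e_\theta,Z\rho),\qquad P_1=uP_0+\begin{pmatrix}-bq&1\\1&0\end{pmatrix}.
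\]
Choose $c_*\in(0,\frac14)$, depending on $\Lambda$ but not on the parameters, so that $e_\theta\ge C_v/2$ and $\det P_1\le-\frac12$ for $|U|\le2c_*$. Then \eqref{sys} reads
\begin{equation}\label{split}
\rho_t+u\rho_r=F_0,\qquad \Gamma X_t+\cA X=F=(F_1,F_2),
\end{equation}
with $\Gamma=\diag(\rho/\nu(\theta),P_1^{-1}P_0)$ and $\cA X=(-u_{rr},V_r)$. Here $F_0,F_2$ are smooth functions of $(1/r,U,u_r)$, $F_1$ is a smooth function of $(1/r,U,U_r)$, and all three vanish when $U=U_r=0$. Let
\[
\cX_T=\Big\{U\in\bigcap_{k=0}^2C^k([0,T];\cH^{2-k}):\ Du_{rr}\in C([0,T];\cH^0),\ u_{tt}\in L^2\cH^1\Big\}.
\]

\begin{theorem}\label{loc}
Let $|U_0|\le c_*$ and $E(0)<\infty$, and let Assumption \ref{ass}(1) hold. Then \eqref{sys}-\eqref{ibc} has a solution in $\cX_T$, where $T>0$ depends only on the parameters and on a bound for $E(0)$. It is the only solution in $\bigcap_{k=0}^2C^k([0,T];H^{2-k})$.
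\end{theorem}

We use two classical linear results. Let $\bar U$ be Lipschitz on $[0,T]\times\Omega$, $T\le1$, with $|\bar U|\le2c_*$ and $\bar u=\bar q=0$ on $\partial\Omega$, and let $\Gamma=\Gamma(\bar U)$. In both results $c$ is independent of $\bar U$, while $C$ depends on the stated norms of $\bar U$.

(L1) The problem $(\Gamma y)_t+\cA y=(G_1,G_2)$, $y(0)=y_0$, with the $u$- and $q$-components of $y$ vanishing on $\partial\Omega$, has a unique solution $y\in C([0,T];\cH^0)$ with first component $y_1\in L^2\cH^1_0$, and
\[
\|y\|_{L^\infty\cH^0}+\|y_1\|_{L^2\cH^1}\le ce^{CT}\big(\|y_0\|+\|G_1\|_{L^2\cH^{-1}}+\|G_2\|_{L^1\cH^0}\big),
\]
provided the right side is finite. The same holds with $\Gamma y_t$ in place of $(\Gamma y)_t$. For $y_1$ this is Lions' theorem \cite[Chapter 3]{LM}. For the other two components it is the $L^2$ theory of symmetric systems \cite{Fr,Ra}: on $\partial\Omega$ we have $P_1=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, so the boundary condition is noncharacteristic and maximal nonnegative.

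(L2) If also $\bar u\in L^\infty\cH^2$, then for $k=0,2$ the problem $y_t+\bar uy_r=G$, $y(0)=y_0$ has a unique solution in $C([0,T];\cH^k)$, with norm at most $ce^{CT}(\|y_0\|_k+\|G\|_{L^1\cH^k})$, provided this is finite. This is the result on the line \cite[Chapter 3]{BCD}, since the flow of $\bar u$ preserves $\Omega$.

Both results hold with or without the weight $r^2$, because multiplying the unknown by $r$ only adds lower-order terms with bounded coefficients.

\begin{proof}[Proof of Theorem \ref{loc}]
Step 1. Denote by $U_k$, $X_k$ the $k$-th time derivatives at $t=0$. Let $\mathcal B$ be the set of all $\bar U$ with $\bar U(0)=U_0$, $\bar U_t(0)=U_1$, $\bar u=\bar q=0$ on $\partial\Omega$, and
\[
|\bar U|_T:=\sum_{k\le2}\|D^k\bar U\|_{L^\infty\cH^0}+\|D^2\bar u_r\|_{L^2\cH^0}\le K .
\]
From now on $c$ depends on $E(0)$ but not on $K$, the constant $C_K$ may depend on $K$, and $T$ is small in terms of $K$. In particular $|\bar U|<2c_*$ on $\mathcal B$. For $K\ge c$ the set $\mathcal B$ contains $U_0+tr^{-1}J_t(rU_1)$. Here $J_t$ is convolution with an even mollifier of width $t$, applied after reflection across $\partial\Omega$, odd for $u,q$ and even for $\rho,\theta$.

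Evaluate $\Gamma$ and the $F_i$ at $\bar U\in\mathcal B$. Multiplication by a smooth function of $(1/r,\bar U,\bar U_r)$ is bounded on $\cH^{\pm1}$, and the product of two functions in $\cH^0$ lies in $\cH^{-1}$. The chain rule therefore gives
\[
\sum_{k\le2}\|D^k(F_0,F_2)\|_{L^2\cH^0}+\|(F_1,DF_1)\|_{L^\infty\cH^0}+\|\partial_t^2F_1\|_{L^\infty\cH^{-1}}\le C_K .
\]
Integrating in time, we see that $D\bar U$, $D\Gamma$, $F_0$, $F_2$, $DF_0$ and $DF_2$ are bounded by $c$ in $\cH^0$.

Step 2. We solve \eqref{split} with $u$ in the transport term, $\Gamma$ and the $F_i$ frozen at $\bar U$. By (L2), $\|\rho-1\|_2\le c$, and the equation bounds the other derivatives of $\rho$ up to order two by $c$.

For $w\in W:=C([0,T];\cH^1)\cap C^1([0,T];\cH^0)$, use (L1) to solve
\[
(\Gamma y)_t+\cA y=F_{tt}-(\Gamma_tw)_t,\qquad y(0)=X_2,
\]
and put $\tilde w=X_1+\int_0^ty$. We have $\|(\Gamma_tw)_t\|\le C_K\|w\|_W$. The first component of $\tilde w_r$ is controlled by $\|y_1\|_{L^2\cH^1}$, and the other two by the equation integrated in time. Thus $w\mapsto\tilde w$ is an affine map of $W$ with Lipschitz constant $C_K\sqrt T$. Its fixed point satisfies $\|w\|_W+\|y_1\|_{L^2\cH^1}\le c$.

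Set $X=X_0+\int_0^tw$. Then $\Gamma X_t+\cA X-F$ has zero second time derivative. It also has zero Cauchy data, by the definition of $X_1$ and $X_2$, so it vanishes. This equation gives $\|V_{rr}\|\le c$ and $\|Du_{rr}\|\le C_K$, whence $\|u_{rr}\|+\|Du_{rr}\|_{L^2\cH^0}\le c$. Altogether $|U|_T\le c$. Taking $K$ larger than this constant, we obtain a map $\bar U\mapsto U$ of $\mathcal B$ into itself.

Step 3. By weak compactness, $\mathcal B$ is complete for the unweighted norm $\|U\|_{L^\infty L^2}+\|u_r\|_{L^2L^2}$. If two elements of $\mathcal B$ are at distance $\sigma$, the corresponding $\bar u,\Gamma,F_0,F_2$ differ by at most $C_K\sigma$ in $L^2L^2$. The corresponding $\Gamma$ and $F_1$ differ by at most $C_K\sigma$ in $L^\infty L^2$ and $L^\infty H^{-1}$, respectively. Since $DU$ is bounded, (L1) and (L2) show that the images are at distance at most $C_K\sqrt T\sigma$. So the map has a fixed point. The same estimate, on successive short intervals, proves uniqueness in the stated class.

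At the fixed point, $\rho-1,u\in C([0,T];\cH^2)$ and $X_t,F_0,F_2\in W$. By \eqref{split}, $\rho_t,V_r\in W$. Hence $F_1\in W$, and then $u_{rr}\in W$. Thus $U\in\cX_T$.
\end{proof}

\section{A priori estimates}

From here on, constants are independent of $\tau,\mu,\lambda$ and $T$, and $f=O(h)$ means $|f|\le Ch$ pointwise. The letter $Y$ stands for either of the derivatives $\partial_r$ and $\tau\partial_t$; inside a norm it stands for both. For a solution $U\in\cX_T$ put $\hat U=(\rho-1,u,\theta-1,\tau q)$ and
\begin{align*}
\eta=\eta(T)&=\sup_{[0,T]}\big(\|(U,U_r,\hat U_t,\nu Yu_r)\|_{L^\infty}+\|\theta_{rr}\|\big),\\
d&=|q|+|u|/r+|DU|+|DU_r|+|\hat U_{tt}|+\sqrt\nu\,|Yu_{tr}| .
\end{align*}
Then $\|d\|^2$ is equivalent to $\cD$. Note that $YU=O(\eta)$ and $YDU=O(d)$.

\begin{proposition}\label{pro}
There is $\eta_0\in(0,c_*]$ such that every solution $U\in\cX_T$ with $\eta\le\eta_0$ satisfies
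\[
\sup_{[0,T]}\|(\rho-1,u,\theta-1)\|\le C\|U_0\|,\qquad E(T)+\int_0^T\cD\,\dif t\le CE(0).
\]
\end{proposition}

We first change the unknowns. Let
\[
\pi=p-R,\qquad\varphi=\ln\theta,\qquad s=(\pi,\varphi),\qquad v=(u,q).
\]
Since $U$ and $D(\rho,\theta)$ are $O(\eta)$, replacing $(\rho-1,\theta-1)$ by $s$ changes $E$ and $\cD$ only by bounded factors. The continuity equation says that $\di u=\dot\varphi-\dot p/p$. We insert this into $\eqref{sys}_3$ and divide $\eqref{sys}_4$ by $\kappa\theta$. With $\alpha=1/\kappa(1)$, the result is
\begin{equation}\label{ac}
\begin{cases}
As_t+Bs_r+\di v=f,\\
Mv_t+Nv_r+s_r+(-\nu\partial_r\di u,\ \alpha q)=g+(\nu G,0),
\end{cases}
\end{equation}
where
\[
A=\begin{pmatrix}1/p&-1\\-1&p+\rho\theta e_\theta\end{pmatrix},\quad
B=uA-\begin{pmatrix}0&0\\0&b\theta q\end{pmatrix},\quad
M=\begin{pmatrix}\rho&0\\0&Z\rho/\theta\end{pmatrix},\quad N=uM .
\]
These matrices are symmetric, $A$ is positive definite because $\det A=e_\theta/R$, and $B=N=0$ on $\partial\Omega$. Moreover,
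\[
\cQ(s,v):=\ip{As}s+\ip{Mv}v\quad\text{is equivalent to}\quad\|(s,u,\sqrt\tau q)\|^2 .
\]

To describe the right sides, let $c$ denote smooth functions of $(U,1/r)$, and $c_0$ those that vanish at $U=0$. Let $\ell$ denote linear combinations of $u_r$ and $u/r$ whose coefficients are smooth functions of $\theta$. All these functions have derivatives bounded uniformly in the parameters, and they may change from one occurrence to the next. Then
\begin{equation}\label{rhs}
f=\Big(0,\ cq^2+\nu\sum\ell\ell\Big),\qquad g=(0,c_0q),\qquad G=(\varphi\ell)_r+\varphi\ell/r .
\end{equation}
For \eqref{sys} we simply have $G=((\hat\nu-1)\di u)_r$. The form \eqref{rhs} also accommodates $\mu(\theta)_ru/r=(\tilde\mu u/r)_r-\tilde\mu\,(u/r)_r$, where $\tilde\mu=\mu(\theta)-\mu$.

\begin{lemma}\label{entropy}
We have
\[
\sup_{[0,T]}\|(s,u,\sqrt\tau q)\|^2+\int_0^T\big(\|q\|^2+\nu\|\di u\|^2\big)\dif t\le C\|U_0\|^2 .
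\]
\end{lemma}

\begin{proof}
The function $\Psi=R(\rho^{-1}-1+\ln\rho)+C_v(\theta-1-\ln\theta)$ is equivalent to $|s|^2$. By $\eqref{sys}_{1,3}$,
\[
\rho\dot\Psi+\pi\di u+(1-\theta^{-1})\di q-(\theta-1)bq\varphi_r=(1-\theta^{-1})(f_2-\rho a'q^2\dot\theta).
\]
After integration, the last three terms on the left become $-\ip{\pi_r}u-\ip{\varphi_r}{\chi q}$, where $\chi=\theta^{-1}+(\theta-1)b=1+O(\eta)$. They cancel when we add the product of $\eqref{ac}_2$ with $(u,\chi q)$. Integrating by parts in $\ip Gu$ and using \eqref{div}, we get
\[
\ddt\Big\langle\rho,\Psi+\frac{u^2}2+\frac{\chi Zq^2}{2\theta}\Big\rangle+\alpha\|q\|^2+\nu\|\di u\|^2\le C\eta\big(\|q\|^2+\nu\|\di u\|^2\big).
\]
For small $\eta$ the right side is absorbed.
\end{proof}

For $j=0,1,2$, the functions $(s^{(j)},v^{(j)})=\partial_t^j(s,v)$ solve \eqref{ac} with the same matrices $A,B,M,N$. The right sides are $f^{(j)}$, $g^{(j)}$ and $G^{(j)}=\partial_t^jG$, where $f^{(0)}=f$, $g^{(0)}=g$ and
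\begin{equation}\label{rec}
f^{(j+1)}=f^{(j)}_t-A_ts^{(j)}_t-B_ts^{(j)}_r,\qquad g^{(j+1)}=g^{(j)}_t-M_tv^{(j)}_t-N_tv^{(j)}_r .
\end{equation}
In particular, $g^{(0)}$ and $g^{(1)}$ vanish on $\partial\Omega$.

\begin{lemma}\label{rem}
For $j=0,1$,
\[
\big\|\big(f^{(j)},g^{(j)},\sqrt\nu\,\partial_t^j(\varphi\ell)\big)\big\|_1+\tau\big\|\big(f^{(2)},g^{(2)},\sqrt\nu\,\partial_t^2(\varphi\ell)\big)\big\|\le C\eta\sqrt\cD .
\]
\end{lemma}

\begin{proof}
The definitions of $\eta$ and $d$ give the following two lists.
\begin{align*}
O(\eta):&\quad c_0,\ Yc_0,\ \varphi_t,\ D\hat U,\ \ell,\ \nu Y\ell;\\
O(d):&\quad q,\ DU,\ YDU,\ \partial_tc_0,\ Y\partial_tc_0,\ \ell,\ Y\ell,\ \ell_t,\ \sqrt\nu\,Y\ell_t .
\end{align*}
Here $\varphi$, $q$ and $cq$ are of type $c_0$. By the product rule, each of $h=c_0q$, $\nu\ell\ell$, $\sqrt\nu\varphi\ell$ satisfies $h,Yh,h_t,Yh_t=O(\eta d)$. This settles $j=0$, the terms $\varphi\ell$, and the parts $f_t,g_t$ of $f^{(1)},g^{(1)}$.

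The matrix $A$ depends on $q$ only through $\tau q^2$. The matrix $M$ is independent of $q$, and its second entry carries a factor $\tau$. So the other parts of $f^{(1)},g^{(1)}$ are quadratic forms in $D\hat U$ with coefficients of type $c$, apart from one term $bq_t\theta_r$. The quadratic forms and their $Y$-derivatives are $O(\eta d)$. So are the exceptional term and its $Y$-derivatives, except for $bq_t\theta_{rr}$. For this we use
\[
\|q_t\theta_{rr}\|\le C\|q_t\|_1\|\theta_{rr}\|\le C\eta\sqrt\cD .
\]
Taking $Y=\partial_r$ settles $j=1$. Taking $Y=\tau\partial_t$ bounds $\tau(f^{(1)}_t,g^{(1)}_t)$. The remaining terms of $\tau(f^{(2)},g^{(2)})$ in \eqref{rec} are $O(\eta d)$, since $A_t,M_t,N_t,\tau B_t=O(\eta)$ and $\tau v_{tt}=O(d)$.
\end{proof}

Set $\cR=E(0)+\eta\int_0^T\cD\,\dif t$ and
\[
\cD_0=\sum_{j=0}^1\big(\|q^{(j)}\|_1^2+\nu\|\di u^{(j)}\|_1^2\big)+\tau^2\big(\|q_{tt}\|^2+\nu\|\di u_{tt}\|^2\big).
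\]

\begin{lemma}\label{energy}
We have
\[
\sup_{[0,T]}\Big(\sum_{j=0}^1\|(s^{(j)},u^{(j)},\sqrt\tau q^{(j)})\|_1^2+\tau^2\|(s_{tt},u_{tt},\sqrt\tau q_{tt})\|^2\Big)+\int_0^T\cD_0\,\dif t\le C\cR .
\]
\end{lemma}

\begin{proof}
We drop the superscript $(j)$. Since $B$ is symmetric and vanishes on $\partial\Omega$,
\[
2\ip{Aw_t+Bw_r}w=\ddt\ip{Aw}w-\ip{(A_t+\di B)w}w ,
\]
and $A_t+\di B=O(\eta)$. The same holds for $M,N$. Multiplying \eqref{ac} by $(s,v)$ gives the first identity,
\begin{equation}\label{I}
\begin{split}
\frac12\ddt\cQ(s,v)&+\nu\|\di u\|^2+\alpha\|q\|^2\\
&=\ip fs+\ip gv+\nu\ip Gu+O\big(\eta\|(s,v)\|^2\big).
\end{split}
\end{equation}
We use it for $j=1$ and, multiplied by $\tau^2$, for $j=2$. In both cases the right side is at most $C\eta\cD$, by Lemma \ref{rem} and an integration by parts in $\ip Gu$.

Now let $j\le1$. Multiply $\partial_r\eqref{ac}_1$ by $s_r$, and $\eqref{ac}_2$ by $-\partial_r\di v$. The terms $\pm\ip{\partial_r\di v}{s_r}$ cancel. The terms $Mv_t$, $Nv_r$, $q$ and $g$ vanish on $\partial\Omega$, so we may move the derivative onto them. This gives the second identity,
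\begin{equation}\label{II}
\begin{split}
\frac12\ddt\cQ(s_r,\di v)&+\nu\|\partial_r\di u\|^2+\alpha\|\di q\|^2\\
&=\ip{f_r-A_rs_t-B_rs_r}{s_r}-\nu\ip G{\partial_r\di u}\\
&\quad+\ip{\di g-M_rv_t-N_rv_r-2Nv/r^2}{\di v}\\
&\quad+O\big(\eta\|(s_r,\di v)\|^2\big).
\end{split}
\end{equation}
Again the right side is at most $C\eta\cD$. This follows from Lemma \ref{rem} and the factor $\tau$ in the second entry of $M$.

For \eqref{I} with $j=2$ and \eqref{II} with $j=1$, the computation uses one derivative more than $U$ has. In these cases we replace the last $\partial_t$ by a difference quotient. The quotient solves \eqref{ac} with right sides that converge, in $L^2$ in time, in the norms of Lemma \ref{rem}. So the time-integrated identities pass to the limit. Adding them to Lemma \ref{entropy} and using \eqref{div} completes the proof.
\end{proof}

\begin{lemma}\label{CR}
For $j=0,1$ we have $\displaystyle\int_0^T\|(Ds^{(j)},Du^{(j)},u^{(j)}/r)\|^2\dif t\le C\cR$.
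\end{lemma}

\begin{proof}
Drop the superscript again, and write $h\equiv h'$ if $\|h-h'\|^2\le C(\cD_0+\eta\cD)$. In \eqref{ac} we replace $A$ and $\rho$ by their values at $U=0$. By Lemma \ref{rem}, the four equations become
\[
\pi_t/R-\varphi_t+\di u\equiv0,\quad -\pi_t+(R+C_v)\varphi_t\equiv0,\quad u_t+\pi_r\equiv0,\quad\varphi_r\equiv0 .
\]
The first two give $\varphi_t\equiv-(R/C_v)\di u$ and $\pi_t\equiv(R+C_v)\varphi_t$. Hence
\[
\psi=\pi-(R+C_v+C_v/R)\varphi
\]
satisfies the Cauchy-Riemann system
\[
\psi_t-\di u\equiv0,\qquad u_t+\psi_r\equiv0 .
\]
Since $u=0$ on $\partial\Omega$,
\[
\|\psi_t-\di u\|^2+\|u_t+\psi_r\|^2=\|D\psi\|^2+\|u_t\|^2+\|\di u\|^2+2\ddt\ip u{\psi_r}.
\]
Integrate in time. By Lemma \ref{energy}, the integral of the left side and $\sup|\ip u{\psi_r}|$ are at most $C\cR$. This bounds $D\psi$, $u_t$ and $\di u$, and with them $D\varphi$ and $D\pi$.
\end{proof}

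Only pure second derivatives in $r$ and third derivatives of $u$ remain. Write $[h]^2=\sup_{[0,T]}\|h\|^2+\int_0^T\|h\|^2\dif t$.

\begin{lemma}\label{normal}
We have $[q]^2+[q_r]^2+[U_{rr}]^2+\nu^2\sup_{[0,T]}\|Yu_{rr}\|^2\le C\cR$.
\end{lemma}

\begin{proof}
First, $\|q(t)\|_1^2\le\|q_0\|_1^2+\int_0^t(\|q\|_1^2+\|q_t\|_1^2)\le C\cR$. So by Lemmas \ref{energy} and \ref{CR}, the function
\[
m=|q|+|u|/r+|U_r|+|\hat U_t|+|\hat U_{tr}|+\eta|U_{rr}|
\]
satisfies $[m]^2\le C\cR+C\eta^2[U_{rr}]^2$. Differentiating $\eqref{ac}_1$ and the last row of $\eqref{ac}_2$ in $r$ gives $v_{rr},\varphi_{rr}=O(m)$.

For the density, let $z=(\ln\rho)_{rr}$ and write the momentum equation as
\begin{equation}\label{mom}
\nu\partial_r\di u=(\rho\dot u+p_r+\nu\varphi_r\ell)/\hat\nu .
\end{equation}
Since $p_r=p(\ln\rho+\varphi)_r$, its $r$-derivative is $\nu\partial_r^2\di u=Rz+O(m)$. Differentiating $(\ln\rho)^{\textstyle\cdot}=-\di u$ twice in $r$ gives $\dot z=-\partial_r^2\di u+O(m)$. Therefore $\nu\dot z+Rz=O(m)$. This is an ordinary differential equation along the $C^1$ flow of $u$, and it yields
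\[
\nu\ddt\ip{\rho z}z+R\ip{\rho z}z\le C\|m\|^2 .
\]
Hence $[z]^2\le C\|z(0)\|^2+C[m]^2$. Altogether $[U_{rr}]^2\le C\cR+C\eta^2[U_{rr}]^2$, and the last term is absorbed.

Finally, applying $Y$ to \eqref{mom} gives $\nu Yu_{rr}=O(m+|U_{rr}|+\tau|u_{tt}|)$.
\end{proof}

Lemmas \ref{energy}-\ref{normal} cover every term of $E$ and $\cD$, so
\[
E(T)+\int_0^T\cD\,\dif t\le CE(0)+C\eta\int_0^T\cD\,\dif t .
\]
For small $\eta_0$, this and Lemma \ref{entropy} prove Proposition \ref{pro}.

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{main}]
At $t=0$, the equations give $\|\hat U_t\|_2^2\le C\epsilon_0$, so $\eta(0)^2\le C\epsilon_0$. By $\eqref{sys}_4$ and Assumption \ref{ass}(2), $\tau\|q_t(0)\|_1^2\le C$. Differentiating \eqref{sys} in $t$ gives $\|\hat U_{tt}(0)\|^2\le C(\epsilon_0+\|q_t(0)\|_1^2)$. Hence $E(0)\le C(\epsilon_0+\tau\|q_t(0)\|_1^2)$, and so
\[
E(0)\le C,\qquad\tau E(0)\le C\epsilon_0 .
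\]

Let $U\in\cX_T$ be a solution with $\eta(T)\le\eta_0$. By Proposition \ref{pro},
\[
E(T)\le C,\qquad\tau E(T)+\sup_{[0,T]}\|(\rho-1,u,\theta-1)\|^2\le C\epsilon_0 .
\]
We claim that $\eta(T)=o(1)$, where $o(1)$ tends to zero with $\epsilon_0$, uniformly in time and in the parameters. By interpolation, a function that is $o(1)$ in $\cH^0$ and bounded in $\cH^{k+1}$ is $o(1)$ in $\cH^k$ and in $W^{k,\infty}$. In particular $\|\theta_r\|=o(1)$. By $\eqref{sys}_4$,
\begin{equation}\label{fourier}
\|q+\kappa(\theta)\theta_r\|_1\le C\sqrt{\tau E(T)}=o(1),
\end{equation}
so $\|q\|=o(1)$ as well. Interpolation, applied to $U$, $\nu u$ and $\tau\nu u_t$, now shows that $\|U\|_1$ and $\|(U,U_r,\nu Yu_r)\|_{L^\infty}$ are $o(1)$. Then \eqref{fourier} gives $\|\theta_{rr}\|=o(1)$, and \eqref{sys} gives $\hat U_t=O(|U|+|U_r|+\nu|u_{rr}|)$. This proves the claim.

Fix $\epsilon_0$ so small that $\eta(0)\le\eta_0/2$ and that $\eta(T)\le\eta_0$ implies $\eta(T)\le\eta_0/2$. Since $\eta$ is continuous in $T$, the local solution satisfies $\eta\le\eta_0/2$ and $E\le C$ for as long as it exists. Its value at each time is again an admissible datum for Theorem \ref{loc}, which therefore extends it by steps of a fixed length. So the solution is global and unique, and Proposition \ref{pro} gives \eqref{est}.
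\end{proof}

\begin{proof}[Proof of Theorems \ref{visc} and \ref{relax}]
By \eqref{est}, $U$ is bounded in $L^\infty(0,\infty;H^2)$ and $U_t$ in $L^2(0,\infty;H^1)$. So $U$ is equicontinuous in time with values in $H^{2-\delta}$. By the theorems of Rellich and Arzel\`a-Ascoli, a subsequence converges in $C([0,T];H^{2-\delta}_{loc})$, and the limit inherits the bounds and the modulus of continuity. For fixed $\nu$, the velocity is bounded in $L^\infty(0,\infty;H^3)$ and $u_t$ in $L^2(0,\infty;H^2)$, which gives the additional derivative.

Now $U$ and $U_r$ converge locally uniformly, while $U_t$ and $u_{rr}$ converge weakly and enter \eqref{sys} linearly. So we may pass to the limit in \eqref{sys}-\eqref{ibc}. When $\tau\to0$, the first inequality in \eqref{fourier} gives $q=-\kappa\theta_r$ for $t\ge0$. Also $a\to0$ and $e_\theta\to C_v$. The terms $-bq\theta_r$ and $2aq^2/\tau(\theta)=bq^2/\kappa$ on the two sides of $\eqref{sys}_3$ then cancel.
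\end{proof}

The following remarks justify the comments after Theorem \ref{main}. They are not used in its proof.

\begin{remark}[The weight $\tau^2$ is sharp]\label{sharp}
Fix $\mu,\lambda$, and suppose that $\omega\int_0^\infty\|u_{ttr}\|^2\dif t\le CE(0)$ for all solutions in Theorem \ref{main}, with some weight $\omega=\omega(\tau)\in(0,1]$. Take $U_0=(0,u_0,0,0)$ with a small $u_0\in C_c^\infty(\Omega)$. Then Assumption \ref{ass} holds, $q_t(0)=0$, and \eqref{sys} gives
\[
E(0)\le C(\|u_0\|_3^2+\tau^2\|u_0\|_4^2),\qquad\|u_{tt}(0)-\nu^2(\partial_r\di)^2u_0\|\le C\|u_0\|_3 .
\]
Differentiate the momentum equation twice in $t$, multiply by $u_{tt}$, and integrate the pressure and viscous terms by parts. This gives
\[
\Big|\ddt\ip{\rho u_{tt}}{u_{tt}}\Big|\le C(\cD+\|u_{ttr}\|^2).
\]
Since $\|u_{tt}\|^2\le\cD$ is integrable in time, it follows that $\omega\|u_{tt}(0)\|^2\le CE(0)$. Hence
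\[
\omega\|u_0\|_4^2\le C(\|u_0\|_3^2+\tau^2\|u_0\|_4^2).
\]
Letting $u_0$ oscillate rapidly, with $\|u_0\|_4$ fixed, forces $\omega\le C\tau^2$.
\end{remark}

\begin{remark}[The viscosity must be bounded]\label{large}
Suppose that Theorem \ref{main} held uniformly for large $\nu$. Take $\tau=1/\nu$ and $U_0=(\varepsilon\zeta,0,0,0)$ with a fixed nonzero $\zeta\in C_c^\infty(\Omega)$, so that $E(0)\le C\varepsilon^2$. By \eqref{mom}, $\|\partial_r\di u\|\le C(\nu^{-1}+\varepsilon)\sqrt\cD$. The function $y=(\ln\rho)_r$ satisfies $\dot y=-\partial_r\di u-u_ry$, so $|\ddt\ip{\rho y}y|\le C(\nu^{-1}+\varepsilon)\cD$. Since $\|y\|^2\le C\cD$ is integrable, we get $\varepsilon^2\le C(\nu^{-1}+\varepsilon)\varepsilon^2$. This fails for large $\nu$ and small $\varepsilon$.
\end{remark}

\end{document}
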